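\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The least rate of rotation that makes a locally unstable manifold a global attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant manifold can be transversally unstable at each of its points and still be a global attractor, if its expanding and contracting normal directions rotate. We determine exactly how much rotation this takes. For any codimension, any periodic profile of normal stretching rates and any periodic bound on the rate of rotation, we give a formula for the infimum of the top normal Lyapunov exponent. For constant stretching rates this yields the critical rate of rotation explicitly. In codimension $n$ the local instability of such an attractor is less than $n-1$ times the bound on its rate of rotation, and this factor is sharp. Nonuniform rotation can outperform every uniform rotation by an arbitrarily large factor. The same thresholds hold for limit cycles.
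\end{abstract}

\maketitle

\section{Introduction}

Whether an invariant manifold attracts its neighborhood depends on the stretching that perturbations accumulate along whole trajectories \cite{Fenichel}. The stretching at one instant is measured by the normal infinitesimal Lyapunov exponent (NILE) \cite{HallerSapsis}, and the two can disagree. A stable limit cycle may contain arcs on which perturbations grow \cite{Ali}. Tallapragada and Sudarsanam \cite{TS} went further and gave a line and a limit cycle in $\mathbb{R}^3$ whose NILE is positive at every point. Their simulations indicate that these sets attract once the normal eigenvectors rotate fast enough. They located the critical rate numerically and left open how it depends on the parameters in general.

We solve the general form of this problem. Prescribe the normal stretching rates $\lambda_1\ge\dots\ge\lambda_n$, and let the eigenvectors rotate in any manner at a rate of at most $\kappa$. In the simplest case the data are constant and rotation is measured in the operator norm. Let $p$ be the first index with $\lambda_p-\lambda_{p+1}\ge2\kappa$, or $p=n$ if there is none. We prove that the infimum of the top normal Lyapunov exponent is
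\begin{equation}\label{eq:intro}
\chi_*=\frac1p\Bigg[\sum_{i=1}^p\lambda_i-\sum_{j=1}^{\min(p,n-p)}\Big(\delta_j-\sqrt{\delta_j^2-\kappa^2}\Big)\Bigg],
\qquad \delta_j=\frac{\lambda_{p+1-j}-\lambda_{p+j}}2 .
\end{equation}
Global attraction is possible exactly when $\chi_*<0$. Theorem \ref{thm:main} also covers data that vary along the manifold, and every orthogonally invariant norm. As a by-product we prove the global attraction observed in \cite{TS} for its principal example, and enclose its transition in an interval of relative width below one percent.

Several lines of earlier work bear on this question. Planar examples with uniformly rotating eigenvectors are classical \cite{Josic}, and for them the threshold $\sqrt{-\lambda_1\lambda_2}$ follows from a $2\times2$ determinant. Building on stabilization by noise \cite{ACW}, Crauel, Damm and Ilchmann \cite{CDI} showed that any matrix of negative trace can be stabilized by adding a suitable large skew-symmetric matrix. The later criteria for Hamiltonian \cite{DF} and gyroscopic \cite{Gyro} stabilization also leave the size of this matrix unrestricted. Grishin and Rozov \cite{GR} used Millionshchikov's method of turning solutions to stabilize with pulses that are small in the mean. Closest to the form of \eqref{eq:intro} is a theorem of Bochi and Morris \cite{BM}. It expresses the least growth rate of products from a compact set of invertible matrices, after arbitrarily small perturbations of the set, through the least growth rate of $p$-volumes, where $p$ is the first index of domination. That volume growth rate is itself an optimization problem, which we solve here for bounded rotations. To our knowledge neither the optimal exponent nor the critical rate was known for general $n$.

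Our proofs borrow two ideas. One is to estimate Lyapunov exponents with an indefinite quadratic form, as in Wojtkowski \cite{Woj}. The other is to equalize exponents by interchanging directions, as in \cite{GR,BM} and in the work of Eden, Kalantarov and Zelik \cite{EKZ}. The condition $\lambda_p-\lambda_{p+1}\ge2\kappa$ corresponds to the sharp spectral gap condition for inertial manifolds \cite{Mik,EKZ}.

Section \ref{sec:nile} recalls the NILE and defines the rate of rotation. In section \ref{sec:line} we prove the formula for a non compact invariant manifold and derive the critical rates. Section \ref{sec:cycle} treats limit cycles.

\section{Normal stretching and rotation along an invariant manifold}\label{sec:nile}

Let $M$ be an invariant manifold of codimension $n\ge2$ for a system $\dot\xi=f(\xi)$ in Euclidean space. Along a trajectory in $M$, let the columns of $\mathbf{B}(t)$ be a $C^1$ orthonormal basis of the normal space. Tangent perturbations remain tangent, so the normal components $\mathbf{v}$ of a linearized perturbation obey the closed equation
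\[
\dot{\mathbf v}=(\mathbf{B}^TDf\,\mathbf{B}+\dot{\mathbf{B}}^T\mathbf{B})\mathbf v .
\]
The matrix $\dot{\mathbf{B}}^T\mathbf{B}$ is skew-symmetric. Hence the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of the symmetric part of the coefficient matrix do not depend on the basis. We call them the \emph{stretching rates}. The NILE is the largest instantaneous growth rate of $\|\mathbf v\|$ and equals $\lambda_1$ \cite{HallerSapsis}. The manifold is \emph{locally unstable everywhere} if $\lambda_1>0$ at all of its points.

Suppose that the basis consists of eigenvectors of the symmetric part. Then
\begin{equation}\label{eq:frame}
\dot{\mathbf v}=(\La+\Om)\mathbf v,\qquad \La=\diag(\lambda_1,\dots,\lambda_n),\qquad \Om^T=-\Om .
\end{equation}
The matrix $\Om$ is the spin of the flow relative to the eigenvectors, known in fluid mechanics as the effective rotation \cite{LKH}. We write $\mathbf\Phi(t)$ for the fundamental matrix of \eqref{eq:frame} with $\mathbf\Phi(0)=\mathbf I$, and $\|\cdot\|$ for the Euclidean norm and its operator norm.

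Let $\bE_{a,b}=\mathbf e_b\mathbf e_a^T-\mathbf e_a\mathbf e_b^T$ be the generator of rotation at unit speed in a coordinate plane. The \emph{rate of rotation} is $\N(\Om)$, where $\N$ is any fixed norm on skew-symmetric matrices such that $\N(\bE_{1,2})=1$ and $\N(\mathbf Q\Om\mathbf Q^T)=\N(\Om)$ for all orthogonal $\mathbf Q$. The main examples are
\[
\N_\infty(\Om)=\|\Om\|,\qquad \N_2(\Om)=\big(\tfrac12\tr\Om^T\Om\big)^{1/2}.
\]
For $n\le3$ all such norms coincide. For $\mathbf s\in\mathbb R^m$ with $2m\le n$ we put $\N(\mathbf s)=\N(\sum_j s_j\bE_{2j-1,2j})$. This norm is unchanged by permutations and sign changes of the $s_j$. By convexity it is nondecreasing in each $|s_j|$, and so $|s_j|\le\N(\mathbf s)$.

\section{Optimal attraction to a non compact invariant manifold that is locally unstable everywhere}\label{sec:line}

Let $\lambda_1(z)\ge\dots\ge\lambda_n(z)$ and $\kappa(z)>0$ be given continuous functions of period one. We study the systems
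\begin{equation}\label{eq:sys}
\dot{\mathbf u}=\bR(z)\La(z)\bR(z)^T\mathbf u,\qquad \dot z=\epsilon,
\end{equation}
in $\mathbb R^{n+1}$, where $\epsilon>0$ and $\bR:\mathbb R\to SO(n)$ is $C^1$. The line $M=\{\mathbf u=0\}$ is invariant. The first example of \cite{TS} has this form, with $n=2$, after its axis is reparametrized so that the speed is constant. A prime will denote $d/dz$.

The substitution $\mathbf v=\bR^T\mathbf u$ preserves lengths and turns \eqref{eq:sys} into \eqref{eq:frame} with
\begin{equation}\label{eq:Omega}
\Om=-\epsilon\,\bR^T\bR'.
\end{equation}
Every continuous skew-symmetric $\Om(z)$ arises in this way. We call $\bR$ \emph{admissible} if $\N(\Om(z))\le\kappa(z)$ for all $z$. It need not be periodic.

\subsection{Local instability of the invariant manifold}

On $M$ the Jacobian of \eqref{eq:sys} has the normal eigenvalues $\lambda_i(z)$, with the columns of $\bR(z)$ as eigenvectors. Moreover
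\[
\frac{d}{dt}\|\mathbf u\|^2=2\sum_i\lambda_i(z)v_i^2 .
\]
If $\lambda_1(z)>0$ for all $z$, every normal space therefore contains an open cone of growing perturbations. The choice of $\bR$ and $\epsilon$ has no effect on this local instability.

\subsection{Global attraction to the invariant manifold}

For $1\le p\le n$ put
\[
L_p=\lambda_1+\dots+\lambda_p,\qquad m=\min(p,n-p),\qquad
\delta_j=\tfrac12(\lambda_{p+1-j}-\lambda_{p+j})\quad(1\le j\le m).
\]
We also put $L_0=0$ and $d_p=\frac12(\lambda_p-\lambda_{p+1})$ for $p<n$. The index $p$ is \emph{separating} if $p=n$ or if $d_p\ge\kappa$ at every point. In that case $\delta_j\ge\kappa$ for all $j$, and we define the continuous function
\begin{equation}\label{eq:F}
F_p=L_p-\max_{\N(\mathbf s)\le\kappa}\ \sum_{j=1}^m\Big(\delta_j-\sqrt{\delta_j^2-s_j^2}\Big).
\end{equation}
In particular $F_n=L_n$. For $\N_\infty$ the maximum is attained at $s_1=\dots=s_m=\kappa$, which gives the bracket in \eqref{eq:intro}. For $\N_2$ it is attained at $(\kappa,0,\dots,0)$, because each term is convex in $s_j^2$ and nonincreasing in $\delta_j$. Thus for $\N_2$ and $p<n$,
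\begin{equation}\label{eq:F2}
F_p=c_p+\sqrt{d_p^2-\kappa^2},\qquad c_p=L_p-d_p=\tfrac12(L_{p-1}+L_{p+1}).
\end{equation}

\begin{theorem}\label{thm:main}
Let $p$ be the smallest separating index and let
\[
\chi_*=\frac1p\int_0^1F_p(z)\,dz .
\]
(a) For every $\epsilon>0$ and every admissible $\bR$, we have $\|\mathbf\Phi(t)\|\ge e^{\chi_*t}$ whenever $\epsilon t$ is a positive integer.

\noindent(b) For every $\eta>0$ and all sufficiently small $\epsilon$, there are an admissible real analytic $\bR$ of integer period and a constant $C$ such that all solutions of \eqref{eq:sys} satisfy
\[
\|\mathbf u(t)\|\le Ce^{(\chi_*+\eta)t}\|\mathbf u(0)\|,\qquad t\ge0 .
\]
Consequently $M$ attracts all trajectories for some $\epsilon$ and some admissible $\bR$ if and only if $\chi_*<0$.
\end{theorem}

Part (a) follows at once from the next estimate. It requires no periodicity, and applies to \eqref{eq:frame} along any trajectory of any invariant manifold.

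\begin{lemma}\label{lem:lower}
Let $\La(t)$, $\Om(t)$ and $\kappa(t)\ge\N(\Om(t))$ be continuous, and let $p$ be any separating index. For $t\ge0$ the product of the $p$ largest singular values of $\mathbf\Phi(t)$ is at least $\exp\int_0^tF_p\,dt$.
\end{lemma}

\begin{proof}
Let $X_+$ be the span of $\mathbf e_1,\dots,\mathbf e_p$ and $X_-$ its orthogonal complement. Let $\mathbf J=\pm\mathbf I$ on $X_\pm$. Let $\mathbf V(t)$ consist of the first $p$ columns of $\mathbf\Phi(t)$, and put $\mathbf G=\mathbf V^T\mathbf J\mathbf V$, so that $\mathbf G(0)=\mathbf I$. As long as $\mathbf G$ is positive definite,
\begin{equation}\label{eq:logdet}
\Gamma:=\frac12\frac d{dt}\log\det\mathbf G
=\tr\big[(\mathbf V^T\mathbf J\mathbf V)^{-1}\mathbf V^T\mathbf J(\La+\Om)\mathbf V\big].
\end{equation}
We show that $\Gamma\ge F_p$ at each such time.

The trace in \eqref{eq:logdet} depends on $\mathbf V$ only through its range. Since $\mathbf G$ is positive definite, this range is the graph of a linear map $X_+\to X_-$ of norm less than one. Write the singular values of that map as $\tanh\tau_j$, with $\tau_1\ge\dots\ge\tau_m\ge0$. The singular value decomposition provides orthonormal vectors $\mathbf a_1,\dots,\mathbf a_p\in X_+$ and $\mathbf b_1,\dots,\mathbf b_m\in X_-$ such that the range has the basis
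\[
\mathbf f_j=\cosh\tau_j\,\mathbf a_j+\sinh\tau_j\,\mathbf b_j\quad(j\le m),\qquad
\mathbf f_j=\mathbf a_j\quad(m<j\le p).
\]
The matrix $(\mathbf f_i^T\mathbf J\mathbf f_j)$ is the identity. Hence $\Gamma=\sum_j\mathbf f_j^T\mathbf J(\La+\Om)\mathbf f_j$, that is,
\begin{equation}\label{eq:Gamma}
\Gamma=L_p+\sum_{j=1}^m\big(g_j\sinh^2\tau_j-s_j\sinh2\tau_j\big),
\end{equation}
where $g_j=\mathbf a_j^T\La\mathbf a_j-\mathbf b_j^T\La\mathbf b_j$ and $s_j=\mathbf b_j^T\Om\mathbf a_j$.

By Ky Fan's principle \cite{Fan}, the sum of the values of a quadratic form on $k$ orthonormal vectors lies between the sum of its $k$ smallest and the sum of its $k$ largest eigenvalues. Applied in $X_+$ and in $X_-$, this gives $\sum_{j\le k}g_j\ge\sum_{j\le k}2\delta_j$ for each $k\le m$. The weights $\sinh^2\tau_j$ are nonnegative and nonincreasing, so summation by parts yields
\begin{equation}\label{eq:abel}
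\sum_jg_j\sinh^2\tau_j\ge\sum_j\delta_j(\cosh2\tau_j-1).
\end{equation}

Next, $\N(\mathbf s)\le\kappa$. Indeed, averaging a matrix with an orthogonal conjugate of itself does not increase $\N$. Do this to $\Om$ successively with the maps that equal $-\mathbf I$ on the plane of $\mathbf a_j,\mathbf b_j$ and $\mathbf I$ on its orthogonal complement. What remains is the direct sum of $\sum_js_j(\mathbf b_j\mathbf a_j^T-\mathbf a_j\mathbf b_j^T)$ and a skew-symmetric block on the complement of all the planes. That block is orthogonally conjugate to its negative, so one more average removes it.

Finally, $\delta\cosh x-s\sinh x\ge\sqrt{\delta^2-s^2}$ whenever $|s|\le\delta$. With \eqref{eq:Gamma} and \eqref{eq:abel} this gives
\[
\Gamma\ge L_p-\sum_j\Big(\delta_j-\sqrt{\delta_j^2-s_j^2}\Big)\ge F_p .
\]
Thus $\det\mathbf G(t)\ge\exp(2\int_0^tF_p\,dt)$. In particular $\mathbf G$ never becomes singular, and it stays positive definite for all $t\ge0$. Since $\mathbf V^T\mathbf V-\mathbf G$ is positive semidefinite, $\det\mathbf V^T\mathbf V\ge\det\mathbf G$. The volume $(\det\mathbf V^T\mathbf V)^{1/2}$ is at most the product of the $p$ largest singular values of $\mathbf\Phi$.
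\end{proof}

The construction for part (b) is assembled from planar motions. Consider \eqref{eq:frame} in an invariant plane spanned by $\mathbf e_a,\mathbf e_b$, with $a<b$, on which $\Om$ acts as $w\bE_{a,b}$. With $\delta=\frac12(\lambda_a-\lambda_b)$, the polar coordinates of $\mathbf v$ satisfy
\begin{equation}\label{eq:polar}
\dot\theta=w-\delta\sin2\theta,\qquad \dot r/r=\lambda_a-2\delta\sin^2\theta .
\end{equation}
Holding a solution at a nonzero angle lowers its growth rate. Where $\delta<\kappa$ one can also interchange the two axes exactly.

\begin{lemma}\label{lem:swap}
Suppose that $\delta<\kappa$ on $I=[z_0,z_1]$, where $z_0<z_1$. For all small $\epsilon$ there is a continuous $w$ on $I$, zero at both ends and with $|w|<\kappa$, such that the passage through $I$ maps each of the axes $\mathbb R\mathbf e_a$, $\mathbb R\mathbf e_b$ onto the other.
\end{lemma}

\begin{proof}
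Choose a smooth $\psi(z)$, independent of $\epsilon$, that equals $\pi/2$ near $z_0$ and $3\pi/2$ near $z_1$, and satisfies $\int_I\delta\cos\psi\,dz=0$. If $\delta\equiv0$ the last condition is automatic. Otherwise the integral is positive when $\psi=0$ on nearly all of $I$ and negative when $\psi=\pi$ on nearly all of $I$, so it vanishes for some convex combination of two such functions.

Define $\Delta(z)\in(0,\pi)$ and $w(z)$ by
\[
\log\tan\frac\Delta2=-\frac2\epsilon\int_{z_0}^z\delta\cos\psi\,dz,\qquad
w=\frac\epsilon2\psi'+\delta\sin\psi\cos\Delta .
\]
At both ends $\Delta=\pi/2$ and $w=0$. Also $|w|\le\frac\epsilon2|\psi'|+\delta<\kappa$ for small $\epsilon$. Since $\dot\Delta=-2\delta\cos\psi\sin\Delta$, both functions $\theta_\pm=\frac12(\psi\pm\Delta)$ solve the angular equation in \eqref{eq:polar}. The angle $\theta_-$ runs from $0$ to $\pi/2$, and $\theta_+$ runs from $\pi/2$ to $\pi$.
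\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For most of each period we hold a $p$-dimensional space of solutions in the position where its volume grows at nearly the rate $F_p$. In the remaining time we permute $p$ axes, so that this growth is shared equally among them.

\emph{Step 1: the interchanges.} No index $i<p$ is separating, so $d_i<\kappa$ on a nonempty open set. Choose disjoint closed intervals $I_1,\dots,I_{p-1}\subset(0,1)$ with $d_i<\kappa$ on $I_i$. Their total length can be as small as we wish. On $I_i$ let $\Om=w\bE_{i,i+1}$, with $w$ from Lemma \ref{lem:swap}.

\emph{Step 2: the holding angles.} If $p=n$, put $\Om=0$ outside these intervals and $H=0$ below. Otherwise, for $\bm\varphi\in[0,\pi/4]^m$ put
\[
s_j=\delta_j\sin2\varphi_j,\qquad
H=\sum_j2\delta_j\sin^2\varphi_j=\sum_j\Big(\delta_j-\sqrt{\delta_j^2-s_j^2}\Big).
\]
By \eqref{eq:F}, at each $z$ there is a $\bm\varphi$ with $\N(\mathbf s)<\kappa$ and $L_p-H<F_p+\eta/2$. The same $\bm\varphi$ works at nearby points. We can therefore divide $[0,1]$ into finitely many closed intervals, on each of which a constant $\bm\varphi$ works.

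Multiply this step function by a smooth cutoff with values in $[0,1]$ that vanishes near $0$, $1$, the division points and the $I_i$. Decreasing the angles preserves $\N(\mathbf s)<\kappa$. Since $L_p-H-F_p\le m\kappa$ in any case, we can make the set where the cutoff differs from one so small that the resulting smooth $\bm\varphi(z)$ satisfies
\begin{equation}\label{eq:gamma}
\gamma:=\frac1p\int_0^1(L_p-H)\,dz<\chi_*+\eta .
\end{equation}
The function $\bm\varphi$ does not depend on $\epsilon$. Outside the $I_i$ put
\[
\Om=\sum_{j=1}^m(s_j+\epsilon\varphi_j')\,\bE_{p+1-j,\,p+j}.
\]
Then $\Om$ extends continuously with period one, and $\N(\Om)<\kappa$ everywhere if $\epsilon$ is small.

\emph{Step 3: the Floquet multipliers.} On each interval complementary to the $I_i$, equation \eqref{eq:frame} splits into $m$ planes and $n-2m$ lines. By \eqref{eq:polar}, the solution that starts on the axis of $\mathbf e_{p+1-j}$ has the angle $\varphi_j(z)$, and so ends on the same axis. The transition matrix in that plane is therefore triangular. By \eqref{eq:polar} and Liouville's formula, its diagonal entries are the exponentials of the time integrals of
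\[
\lambda_{p+1-j}-2\delta_j\sin^2\varphi_j\qquad\text{and}\qquad\lambda_{p+j}+2\delta_j\sin^2\varphi_j .
\]

It follows that the period map $\mathbf P$ preserves $X_+$ and permutes its $p$ coordinate axes. The permutation is a product of the transpositions $(i,i+1)$, $i<p$, each used once. Each factor merges two different cycles of the preceding product, so the permutation is a single $p$-cycle. The $p$th power of $\mathbf P|_{X_+}$ is thus a multiple of the identity. Since $|\det\mathbf P|_{X_+}|=e^{p\gamma/\epsilon}$, all its eigenvalues have modulus $e^{\gamma/\epsilon}$.

If $p<n$, the map induced by $\mathbf P$ on $\mathbb R^n/X_+$ is diagonal. We have $2\delta_j\sin^2\varphi_j=s_j\tan\varphi_j\le\kappa$, so its entries grow at rates of at most
\[
\lambda_{p+1}+\kappa\le\lambda_p-\kappa\le(L_p-H)/p .
\]
Hence the spectral radius of $\mathbf P$ is $e^{\gamma/\epsilon}<e^{(\chi_*+\eta)/\epsilon}$.

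\emph{Step 4: an analytic periodic frame.} Fix $\epsilon$. The strict bounds on $\N(\Om)$ and on the spectral radius survive uniformly small changes of $\Om$ of period one. We may therefore take $\Om$ to be a trigonometric polynomial. Solve \eqref{eq:Omega} for $\bR$ with $\bR(0)=\mathbf I$. Then $\bR$ is analytic, and $\bR(z+1)=\mathbf Q\bR(z)$ with $\mathbf Q=\bR(1)\in SO(n)$.

By moving the rotation angles of $\mathbf Q$ to nearby rational multiples of $\pi$, we find an arbitrarily small skew-symmetric $\mathbf W$ that commutes with $\mathbf Q$ and for which $e^{\mathbf W}\mathbf Q$ has finite order $\ell$. The frame $e^{z\mathbf W}\bR(z)$ has period $\ell$. Its effective rotation is $\Om-\epsilon\bR^T\mathbf W\bR$, which has period one and is as close to $\Om$ as we wish. Floquet's theorem now gives the asserted estimate.
\end{proof}

\subsection{Parametric dependence of the critical rate of rotation}

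From now on the stretching rates are constant, with $\lambda_1>0>L_n$. The second inequality is necessary for attraction, by Liouville's formula. We first take $\kappa$ constant as well. For $p<n$ the function $F_p(\kappa)$ is continuous and strictly decreasing on $[0,d_p]$. Let $\kappa_p$ be the largest $\kappa$ in this interval with $F_p(\kappa)\ge0$, or zero if there is none.

\begin{corollary}\label{cor:crit}
The manifold $M$ can be made a global attractor if and only if
\[
\kappa>\kappa_{cr}:=\max_{p<n}\kappa_p .
\]
For the norm $\N_2$, and so for every norm when $n\le3$,
\begin{equation}\label{eq:kcr}
\kappa_{cr}^2=\max_{p<n}\big[d_p^2-\min(c_p,0)^2\big].
\end{equation}
For every norm, attraction implies that the NILE satisfies $\lambda_1<(n-1)\kappa$. The factor $n-1$ cannot be lowered.
\end{corollary}

\begin{proof}
Lemma \ref{lem:lower} and Theorem \ref{thm:main}(b) give $F_p/p\le\chi_*$ for every separating index, with equality for the smallest. Since $F_n<0$, we have $\chi_*\ge0$ exactly when some $p<n$ satisfies $\kappa\le d_p$ and $F_p(\kappa)\ge0$. This is the condition $\kappa\le\kappa_{cr}$. Formula \eqref{eq:kcr} follows from \eqref{eq:F2}.

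If $p$ is the smallest separating index, then $\lambda_i\ge\lambda_1-2(i-1)\kappa$ for $i\le p$, and $F_p\ge L_p-m\kappa$. Therefore
\[
\chi_*\ge\lambda_1-(p-1)\kappa-\frac mp\kappa\ge\lambda_1-(n-1)\kappa .
\]
For sharpness take $\lambda_i=n+1-2i-\beta$ with $\beta>0$ small. All $d_p$ equal one, so every $\kappa>1$ gives $\chi_*=L_n/n=-\beta$, while $\lambda_1=n-1-\beta$.
\end{proof}

A given NILE can thus be overcome by arbitrarily slow rotation if the codimension is large and the other rates are suitably spaced. To see what is gained by varying the rotation, we compute the threshold for uniform rotation, meaning constant $\Om$.

\begin{proposition}\label{prop:uniform}
Let $q$ be the least positive index with $L_q\le0$. The infimum $\kappa_u$ of $\N_2(\Om)$ over the constant $\Om$ that make $M$ attracting is given by
\begin{equation}\label{eq:ku}
\kappa_u^2=\frac12\Big(\sum_{i\le q}\lambda_i^2-L_q^2\Big).
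\end{equation}
In the norm $\N_2$ we have $\kappa_{cr}=\kappa_u$ if $\lambda_1+\lambda_2\le0$, and $\kappa_{cr}<\kappa_u$ otherwise.
\end{proposition}

\begin{proof}
For decreasingly ordered vectors, $\bm\mu\prec\bm\lambda$ means that the partial sums of $\bm\mu$ are at most those of $\bm\lambda$ and that the totals agree. It implies $\|\bm\mu\|\le\|\bm\lambda\|$. The vector
\[
\bm\mu^*=(0,\dots,0,L_q,\lambda_{q+1},\dots,\lambda_n)
\]
is decreasingly ordered and has the partial sums $\min(0,L_k)$.

Suppose that the real parts $\bm\mu$ of the eigenvalues of $\La+\Om$ are negative. Ky Fan's principle, applied in a Schur basis, gives $\bm\mu\prec\bm\lambda$, and hence $\bm\mu\prec\bm\mu^*$. Therefore
\[
\|\bm\lambda\|^2-2\N_2(\Om)^2=\tr(\La+\Om)^2\le\|\bm\mu\|^2\le\|\bm\mu^*\|^2,
\]
which is the lower bound in \eqref{eq:ku}.

Conversely, let $\bm\mu=(1-\beta)\bm\mu^*+\beta(L_n/n)(1,\dots,1)$ with $0<\beta<1$. Its entries are negative and $\bm\mu\prec\bm\lambda$. By Horn's theorem \cite{Horn}, the latter relation guarantees a real symmetric matrix $\mathbf S$ with eigenvalues $\bm\lambda$ and diagonal $\bm\mu$. Let $\mathbf U$ be its strictly upper triangular part and put $\Om=\mathbf U-\mathbf U^T$. Then $\mathbf S+\Om$ is triangular with diagonal $\bm\mu$, and $2\N_2(\Om)^2=\|\bm\lambda\|^2-\|\bm\mu\|^2$. Diagonalizing $\mathbf S$ orthogonally and letting $\beta\to0$ proves \eqref{eq:ku}.

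It remains to compare $\kappa_u$ with each $\kappa_p$. For $p\ge q$ we have $\kappa_p=0$. For $p\le q-2$ we have $\kappa_p^2\le d_p^2\le\frac12(\lambda_p^2+\lambda_{p+1}^2)<\kappa_u^2$, because $\lambda_q<L_q\le0$. For $p=q-1$, expanding the squares gives
\[
\kappa_u^2-\kappa_p^2=\frac12\Big(L_{p-1}^2+\sum_{i<p}\lambda_i^2\Big)-\max(c_p,0)^2,
\qquad c_p\le\tfrac12L_{p-1}.
\]
This is zero if $q=2$ and positive if $q>2$.
\end{proof}

For instance, $\bm\lambda=(1,0,-3)$ has $\kappa_{cr}=\sqrt2$ and $\kappa_u=\sqrt3$. For $\lambda_i=n-2i$ with $n\ge3$, formulas \eqref{eq:kcr} and \eqref{eq:ku} give
\[
\kappa_{cr}=1,\qquad \kappa_u=\sqrt{n(n-1)(n-2)/6}.
\]
The advantage of nonuniform rotation is therefore unbounded.

Lemma \ref{lem:lower} is also accurate for the rotation prescribed in \cite{TS}. There $n=2$, the stretching rates are $0.1$ and $-1.1$, and $\bR$ is the rotation through the angle $\omega z$. The speed is $\dot z=h/100$ with $h=1+\sin^2z$. The simulations reported in \cite{TS} place the transition at $\omega\approx22.4687$.

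\begin{proposition}\label{prop:TS}
In this example $M$ is unstable for $0\le\omega\le22.4$ and globally exponentially attracting for every $\omega\ge22.6$.
\end{proposition}

\begin{proof}
Put $a=\omega/100$, $w=ah$ and $\mathbf Z=\diag(1,-1)$. Up to a reflection, \eqref{eq:frame} has the periodic coefficient matrix $-0.5\,\mathbf I+0.6\,\mathbf Z+w\bE_{1,2}$. Let $\chi$ be its top Lyapunov exponent. Time averages are given by $\langle g\rangle=\frac{\sqrt2}\pi\int_0^\pi(g/h)\,dz$, so
\[
\langle h\rangle=\sqrt2,\qquad\langle h^2\rangle=3/\sqrt2,\qquad\langle h^4\rangle=63\sqrt2/16 .
\]
For $a\le0.24$ let $\nu=\sqrt{0.36-w^2}$ and $x=\nu^2-\frac14$. The average $\langle\nu\rangle$ decreases with $a$, and
\begin{gather*}
\langle\nu\rangle-\tfrac12=\langle x\rangle-\big\langle x^2/(\nu+\tfrac12)^2\big\rangle,\\
\langle x\rangle=0.11-\tfrac3{\sqrt2}a^2,\qquad
\langle x^2\rangle=\langle x\rangle^2+\big(\tfrac{63\sqrt2}{16}-\tfrac92\big)a^4 .
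\end{gather*}
At $a=0.224$ we have $\langle x\rangle>0.0035$, $\langle x^2\rangle<0.00271$ and $(\nu+\frac12)^2>0.8$. Hence $\langle\nu\rangle>\frac12$. Lemma \ref{lem:lower} with $p=1$ and $\kappa=w$ gives $\chi\ge\langle\nu\rangle-\frac12>0$ for all $a\le0.224$.

For the upper bound take a periodic $C^1$ function $\rho(t)$ and substitute $\mathbf v=e^{\rho\mathbf K/2}\mathbf y$, where $\mathbf K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The symmetric part of the coefficient matrix for $\mathbf y$ is $-0.5\,\mathbf I+(0.6\cosh\rho-w\sinh\rho)\mathbf Z-\frac12\dot\rho\mathbf K$. Therefore
\begin{equation}\label{eq:upper}
\chi\le-\tfrac12+\Big\langle\sqrt{(0.6\cosh\rho-w\sinh\rho)^2+\dot\rho^2/4}\Big\rangle .
\end{equation}

For $0.226\le a\le0.24$ choose $\tanh\rho=w/0.6$. Then $\dot\rho=0.6\,\dot w/\nu^2$, and \eqref{eq:upper} gives $\chi\le\langle\nu\rangle-\frac12+0.045\langle\dot w^2/\nu^5\rangle$. The last term is below $0.0002$, since $|\dot w|\le0.0048$ and $\nu\ge0.36$. At $a=0.226$ we have $\langle x\rangle<0.0017$, $\langle x^2\rangle>0.00278$ and $(\nu+\frac12)^2\le1.21$. So $\langle\nu\rangle-\frac12<-0.0005$ on the whole range, and $\chi<0$.

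For $0.24\le a\le0.5$ choose $\tanh\rho=0.6$. Since $w\le1$, the average in \eqref{eq:upper} equals $0.75(1-\sqrt2a)<\frac12$.

For $a\ge0.5$ choose $\tanh\rho=0.3/w$. Then $0.6\cosh\rho-w\sinh\rho=0.3\cosh\rho\le0.375$ and $|\dot\rho|=\sinh\rho\cosh\rho\,|\dot w/w|\le0.01$. Again $\chi<0$.
\end{proof}

\section{Optimal attraction to a limit cycle that is locally unstable everywhere}\label{sec:cycle}

The critical rate is the same for periodic orbits, and the obstruction applies to arbitrary nonlinear vector fields. We keep the constants $\lambda_1>0>L_n$ and $\kappa>0$. A periodic orbit in $\mathbb R^{n+1}$ is of \emph{type} $(\bm\lambda,\kappa)$ if its normal variational equation has the form \eqref{eq:frame}, in some $C^1$ orthonormal basis, with these stretching rates and with $\N(\Om)\le\kappa$.

\begin{theorem}\label{thm:cycle}
The infimum of the top normal Lyapunov exponent over all periodic orbits of type $(\bm\lambda,\kappa)$ of smooth vector fields is $\chi_*$. If $\kappa<\kappa_{cr}$, all these orbits are unstable. If $\kappa>\kappa_{cr}$, some $C^\infty$ vector field on $\mathbb R^{n+1}$ has an exponentially stable limit cycle of this type that attracts every point outside a linear subspace of codimension two.
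\end{theorem}

\begin{proof}
By Lemma \ref{lem:lower} the exponent is at least $\chi_*$. If $\kappa<\kappa_{cr}=\kappa_p$, then $p$ is separating and $F_p(\kappa)>F_p(\kappa_p)\ge0$. The exponent is then positive, and the orbit is unstable.

For the converse take $\bR$ from Theorem \ref{thm:main}(b), with period $\ell$. In cylindrical coordinates $(r,\theta,\mathbf y)$, with $\mathbf y\in\mathbb R^{n-1}$, the formulas
\[
\mathbf u=(\log r,\mathbf y),\qquad z=\ell\theta/2\pi
\]
define a diffeomorphism of $\{r>0\}$ onto $\mathbb R^n\times(\mathbb R/\ell\mathbb Z)$. It carries \eqref{eq:sys} to a vector field with the periodic orbit $r=1$, $\mathbf y=0$. On this orbit the vectors $\partial/\partial u_i$ form an orthonormal basis of the normal space. The orbit is therefore of type $(\bm\lambda,\kappa)$, and its exponent is at most $\chi_*+\eta$.

Multiply the field by a smooth positive function of $r>0$ that equals $e^{-1/r}$ for small $r$ and one for $r\ge\frac12$. The Cartesian derivatives of the original field grow at most like powers of $1/r$ as $r\to0$, locally uniformly in $\mathbf y$. The product thus extends by zero to a $C^\infty$ field on $\mathbb R^{n+1}$, with the same orbits in $\{r>0\}$. If $\kappa>\kappa_{cr}$, choose $\eta<-\chi_*$. Each forward orbit in $\{r>0\}$ then lies in a compact set on which the multiplier is bounded away from zero, and so it still converges to the cycle.
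\end{proof}

Some exceptional points are unavoidable. If a stable cycle attracted all of $\mathbb R^{n+1}$, the flow would carry a disc spanning the cycle into a tubular neighborhood of it, where the cycle is not contractible.

\section{Conclusion}

We have found the best attraction that a bounded rotation of the normal eigenvectors can produce, in every codimension. Two mechanisms account for it. Directions linked by gaps smaller than $2\kappa$ can be interchanged, so that their growth rates are averaged. The first gap that stays at or above $2\kappa$ cannot be crossed, and rotation across it lowers the growth of volumes by at most the amount in \eqref{eq:F}. Read as a statement about \eqref{eq:frame}, Corollary \ref{cor:crit} also gives the exact gain threshold for stabilizing a symmetric matrix by time-dependent rotation in the sense of \cite{CDI}.

The lower bound holds at every speed along the manifold, whereas our construction approaches it with long periods. We have not determined the optimum for a prescribed short period, nor the least transient growth $C$ that a nearly optimal attractor must allow.

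\end{document}
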